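\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\indx}{index}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
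\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ks}{\mathfrak{s}}
\newcommand{\kh}{\mathfrak{h}}
\newcommand{\kl}{\mathfrak{l}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\ku}{\mathfrak{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Bw}{{\textstyle\bigwedge}}

\begin{document}

\title{Admissible representations restricted to maximal compact subgroups as indices on closures of coadjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a real reductive group in Harish-Chandra's class, with maximal compact subgroup $K$. Hochs, Song and Yu realised the restriction to $K$ of a standard representation as the index of a Dirac operator on a regular semisimple coadjoint orbit. We extend their index to the equivariant $K$-homology of the closure of any coadjoint orbit, and realise $\pi|_K$ for every admissible representation $\pi$ of finite length. The realising class lives on the wave front set of $\pi$, is unique, and is given by twisted Dolbeault--Dirac operators on the open orbits. Conversely, every index on the nilpotent cone is the restriction of a virtual representation. We also show that the index is compatible with parabolic and cohomological induction. This gives an explicit formula on every closed orbit, and a formula depending only on orbit data for representations induced from small-boundary unipotent representations.
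\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a real reductive Lie group, and $K<G$ a maximal compact subgroup. According to the orbit method, a representation $\pi$ of $G$ should be obtained by quantising a coadjoint orbit. Hochs, Song and Yu \cite{HSY1} proved a precise version of this after restriction to $K$. Suppose that $G$ is connected and linear with compact centre, and that $\pi$ is a standard representation, for example a tempered one. Then, up to a sign, $\pi|_K$ is the equivariant index of a deformed Dirac operator on a regular semisimple orbit.

In this paper, we treat all admissible representations of finite length, all coadjoint orbits, and all groups in Harish-Chandra's class. These groups may be disconnected or nonlinear, and may have noncompact centre. On a closed orbit, we use the same kind of operator as in \cite{HSY1}. On an orbit that is not closed, that index is always zero. We show that it should be replaced by the index of a $K$-homology class on the closure of the orbit.

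\subsection{Background and motivation}

The first result of this kind is Paradan's \cite{Paradan03}, for the discrete series. It uses Atiyah's index of transversally elliptic symbols \cite{Atiyah74}, which Braverman \cite{Braverman02} expressed in terms of deformed Dirac operators. Duflo and Vergne \cite{DV11} gave a geometric formula for the $K$-types of tempered representations with regular infinitesimal character, and Hochs, Song and Yu \cite{HSY2} gave one for all standard representations. Paradan \cite{Paradan17} treated admissible restrictions of the discrete series to reductive subgroups.

All these results take place on regular semisimple orbits. For a singular parameter, \cite{HSY1} and \cite{HSY2} use an auxiliary regular orbit, and leave aside the nilpotent orbits predicted by the orbit method. For a general irreducible $\pi$, one can write $\pi|_K$ as an integer combination of the indices in \cite{HSY1}. But that expression is far from unique, and it uses orbits of maximal dimension even if $\pi$ is very small.

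On the algebraic side, Vogan \cite{Vogan91} attached to $\pi$ a coherent sheaf on the cone of nilpotent elements in the complexified tangent space of $G/K$. Adams and Vogan \cite{AV21} determined the Grothendieck group of such sheaves for real algebraic groups. Davis and Mason-Brown \cite{DMB} proved Vogan's conjectural $K$-type formula for small-boundary unipotent representations; see \cite{LY23, Yu26} for related work on quantising nilpotent orbits. Brylinski \cite{Brylinski2} used holomorphic half-forms to quantise real minimal orbits. We connect this algebraic picture to index theory on real coadjoint orbits.

\subsection{The main results}

We identify $\kg^*$ with $\kg$, so that the moment map for $K$ is the projection $\Phi\colon \kg \to \kk$. Let $Z \subset \kg$ be a finite union of orbit closures, and let $K_0^K(Z)$ be its equivariant $K$-homology. In Section \ref{sec index}, we define
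\[
\indx_K(\,\cdot\,, \Phi)\colon K_0^K(Z) \to \hat R(K),
\]
where $\hat R(K)$ is the group of formal integer combinations of irreducible representations of $K$. If $Z$ is a closed orbit, then on classes of Dirac operators this is the index used in \cite{HSY1}.

Let $\cN \subset \kg$ be the nilpotent cone. The wave front set $\WF(\pi) \subset \cN$ of a representation $\pi$ is a closed union of orbits; see Subsection \ref{sec AV}.

\begin{theorem}\label{thm intro 1}
For every admissible representation $\pi$ of finite length, there is a unique class $[\pi] \in K_0^K(\WF(\pi))$ such that
\[
\pi|_K = \indx_K([\pi], \Phi).
\]
On each open orbit in $\WF(\pi)$, it is the class of the Dolbeault--Dirac operator twisted by Vogan's isotropy representation.
\end{theorem}

Neither the class of representations nor the support can be improved.

\begin{theorem}\label{thm intro 2}
The index is an isomorphism from $K_0^K(\cN)$ onto the subgroup of $\hat R(K)$ generated by the restrictions $\pi|_K$. If $Z \subset \cN$ is closed and $G$-invariant, then $\pi|_K$ is the index of a class on $Z$ if and only if $\WF(\pi) \subset Z$.
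\end{theorem}

Any coadjoint orbit has the form $\cO = G\cdot(f+n)$, where $f$ is semisimple and $n$ is nilpotent in the Lie algebra of the stabiliser $L$ of $f$. Cohomological induction followed by parabolic induction turns a representation $\pi_L$ of $L$ into a virtual representation $I_f(\pi_L)$ of $G$. The Dirac operator on $G/L$ gives a corresponding map $\ind_f$ on $K$-homology.

\begin{theorem}\label{thm intro 3}
If $\WF(\pi_L) \subset \overline{L\cdot n}$, then $\ind_f[\pi_L] \in K_0^K(\overline{\cO})$, and
\[
I_f(\pi_L)|_K = \indx_K(\ind_f[\pi_L], \Phi).
\]
\end{theorem}

The main theorem of \cite{HSY1} is the case where $f$ is regular. See Subsection \ref{sec results} for the precise statements. There we also express every $\pi|_K$ as the index of a deformed Dirac operator on a smooth manifold that maps properly onto $\WF(\pi)$.

\subsection{Relation with the orbit method}

Ideally, $\pi|_K$ would be the index of a Dirac operator on the orbit of $\pi$, built from that orbit and a vector bundle on it. We prove this for every closed orbit (Corollary \ref{cor closed}). If the orbit is replaced by its closure, we also prove it for all representations induced from small-boundary unipotent ones (Corollary \ref{cor unip}). The examples in Subsection \ref{sec examples} show that passing to the closure is necessary. They also show that, without a condition on the boundary, even tempered representations require more than the orbit and the bundle.

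We do not describe $[\pi]$ by an analytic boundary condition on the open orbits, and we do not prove a multiplicity formula in terms of reduced spaces.

\subsection{Ingredients of the proofs}

There are four steps.
\begin{enumerate}
\item Using Kronheimer's description of nilpotent orbits by Nahm's equations, we glue Vergne's diffeomorphisms between orbits into a homeomorphism between the real and the symmetric nilpotent cone (Section \ref{sec Nahm}). Chen and Nadler \cite{CN} constructed such a homeomorphism for classical groups by other methods. Our argument is short, and may be known to experts.
\item An identity along solutions of Nahm's equations lets us deform $\Phi$ to the generator of a circle action. This computes the index of the class of a coherent sheaf (Section \ref{sec cone}).
\item We show that the class of such a sheaf is determined by its $K$-types. For real algebraic groups, this is due to Adams and Vogan \cite{AV21}. We deduce the general case from a theorem of \v{S}penko and Van den Bergh \cite{SVdB}.
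\item We linearise the index near the orbit $K\cdot f$, following the strategy of \cite{Paradan03, HSY1} (Section \ref{sec induction}).
\end{enumerate}

\subsection*{Notation}

Lie algebras are denoted by Gothic letters, complexifications by superscripts $\C$, and adjoint actions of groups by a dot. Exterior algebras are graded, so $\Bw V$ stands for $\sum_j (-1)^j \Bw^j V$ in representation rings. For a closed subgroup $H<K$ and $\Theta \in \hat R(H)$, we write $\Ind_H^K \Theta = (L^2(K)\otimes \Theta)^H$.

\section{Representations and coadjoint orbits}\label{sec reps}

Throughout, $G$ is in Harish-Chandra's class: $\kg$ is reductive, $G$ has finitely many components and acts on $\kg^{\C}$ by inner automorphisms, and the analytic subgroup with Lie algebra $[\kg,\kg]$ has finite centre. A \emph{representation} of such a group means an admissible representation of finite length, up to infinitesimal equivalence.

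Let $\theta$ be the Cartan involution, and write $\kg = \kk \oplus \ks$ and $x = x_{\kk} + x_{\ks}$. Fix a symmetric form $\langle\,,\rangle$ on $\kg$, invariant under $G$ and $\theta$, that is positive definite on $\kk$ and negative definite on $\ks$. It identifies $\kg^*$ with $\kg$, and $(x,y) := \langle x, \theta y\rangle$ is an inner product. Set $\Phi(x) := x_{\kk}$.

\subsection{Nilpotent cones and wave front sets}\label{sec AV}

Let $\cN \subset \kg$ and $\cN_{\theta} \subset \ks^{\C}$ be the sets of nilpotent elements. Write $\cA := \Sym(\ks^{\C}) = \C[\ks^{\C}]$. By \cite{KR}, $\cN_{\theta}$ is the zero set of the $K$-invariant elements of $\cA$ without constant term. It consists of finitely many $K^{\C}$-orbits, each stable under $\C^{\times}$.

Vergne \cite{Vergne95} constructed a $K$-equivariant diffeomorphism from each $G$-orbit $\cO \subset \cN$ onto its Kostant--Sekiguchi partner in $\cN_{\theta}$. This gives $\cO$ a complex structure $J$, for which the Kirillov--Kostant form is K\"ahler \cite{Brylinski1}. We prove the following in Section \ref{sec Nahm}.

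\begin{proposition}\label{prop KS}
Vergne's diffeomorphisms combine into a $K$-equivariant homeomorphism $\kappa\colon \cN \to \cN_{\theta}$.
\end{proposition}

By a \emph{module}, we mean a finitely generated $\cA$-module with a compatible, locally finite action by $K$. A good filtration on the Harish-Chandra module of a representation $\pi$ gives a graded module $\gr \pi$, with $(\gr \pi)|_K = \pi|_K$. Its support $\AV(\pi) \subset \cN_{\theta}$ is the associated variety \cite{Vogan91}. We set
\[
\WF(\pi) := \kappa^{-1}(\AV(\pi)).
\]
For linear groups, this is the usual wave front set, by \cite{SV00}.

Let $\cO$ be an orbit that is open in $\WF(\pi)$. Filter $\gr \pi$ by the powers of the ideal of the closure of $\kappa(\cO)$, and restrict the successive quotients to $\kappa(\cO)$. Their sum is a nonzero equivariant vector bundle, whose fibre is Vogan's isotropy representation. Let $\cV_{\pi, \cO}$ be its pullback to $\cO$.

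\subsection{Induction}\label{sec ind reps}

Every semisimple element of $\kg$ is conjugate to one of the form
\[
f = \xi + \zeta, \qquad \xi \in \kk, \quad \zeta \in \ks, \quad [\xi, \zeta] = 0.
\]
Its stabiliser $L$ is $\theta$-stable and in Harish-Chandra's class. We write $K_L := K \cap L$, and indicate other objects attached to $L$ by a subscript.

Let $M$ be the stabiliser of $\zeta$. It is the Levi factor of a parabolic subgroup $P<G$. Let $\ku \subset \km^{\C}$ be the sum of the eigenspaces of $\ad \xi$ with eigenvalues in $i\R_{>0}$. Write $\ku = \ku_{\kk} \oplus \ku_{\ks}$ and $S = \dim \ku_{\kk}$. Let $\mathcal{L}_j$ be the cohomological induction functors from $L$ to $M$ for $\kl^{\C} \oplus \ku$, normalised as in Chapter V of \cite{KV}. For a representation $\pi_L$ of $L$, set
\[
I_f(\pi_L) := \sum_j (-1)^{S-j} \Ind_P^G \mathcal{L}_j(\pi_L).
\]
The generalised Blattner formula (Theorem 5.64 in \cite{KV}) and induction in stages give
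\begin{equation}\label{eq Blattner}
I_f(\pi_L)|_K = \Ind_{K_L}^K\bigl( \Bw \ku_{\kk} \otimes \Sym(\ku_{\ks}) \otimes \det \ku_{\ks} \otimes \pi_L|_{K_L} \bigr).
\end{equation}
The tensor product is well defined, because the central element $\xi \in \kl$ has finitely many eigenvalues on $\pi_L$.

If $f$ is regular, then $L$ is a Cartan subgroup. Every standard representation has the form $I_f(\sigma)$, with $f$ regular and $\sigma$ finite-dimensional. These generate the Grothendieck group of representations of $G$; see Chapter XI of \cite{KV}. For any semisimple $f$, suppose that $\sigma$ is irreducible with scalar differential $if - \rho(\ku)$, where $\rho(\ku)$ is half the trace on $\ku$. Then $I_f(\sigma)$ is the (possibly zero) unitary representation that the orbit method attaches to $(G\cdot f, \sigma)$; see \cite{Vogan87}.

\section{Indices on orbit closures}\label{sec index}

In the first two subsections, $H$ is any compact Lie group. All $H$-manifolds are assumed to embed equivariantly as closed submanifolds of finite-dimensional representations.

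\subsection{Equivariant $K$-homology}

Let $Z$ be a closed invariant subset of an $H$-manifold $N$, and view $N$ as the zero section of $T^*N$. For $j \in \Z/2$, set
\[
K_j^H(Z) := K_H^j(T^*N, T^*N \setminus Z),
\]
where the right hand side is equivariant $K$-theory without support conditions. By Alexander duality, this is the locally finite equivariant $K$-homology of $Z$, so it depends only on the $H$-space $Z$. (All the spaces $Z$ we use are homeomorphic to semialgebraic sets.) A closed invariant subset $Z' \subset Z$ gives an exact sequence
\begin{equation}\label{eq exact}
K_{j+1}^H(Z \setminus Z') \to K_j^H(Z') \to K_j^H(Z) \to K_j^H(Z\setminus Z').
\end{equation}

A graded equivariant Clifford module $\cS \to N$ defines a class $[\cS] \in K_0^H(N)$, through the symbol $ic(\eta)$ of its Dirac operator. An invariant almost complex structure $J$ gives the Clifford module $\Bw_J TN$, with $c(v) = v\wedge - v^*\lrcorner$. In that case, multiplication by $[\Bw_J TN]$ is the Thom isomorphism
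\begin{equation}\label{eq Thom}
K_H^j(N, N \setminus Z) \cong K_j^H(Z).
\end{equation}

\subsection{The index}

Identify $T^*N$ with $TN$ by an invariant metric. Let $T_H^*N$ be the set of vectors orthogonal to the $H$-orbits. Atiyah \cite{Atiyah74} defined an $R(H)$-linear index map from the compactly supported $K$-theory of $T_H^*N$ to $\hat R(H)$, compatible with open inclusions.

For a continuous equivariant map $\psi\colon Z \to \kh$, let $\Crit(\psi)$ be the set of points $z$ fixed by $\exp(\R\psi(z))$. We call $\psi$ \emph{taming} if this set is compact. Extend $\psi$ equivariantly to $N$, and set
\[
v^{\psi}(m) := \frac{d}{dt}\Big|_{t=0} \exp(-t\psi(m))\cdot m, \qquad p_{\psi}(m, \eta) := (m, \eta - v^{\psi}(m)).
\]
For $a \in K_0^H(Z)$, the class $p_{\psi}^*a$ is supported on the graph of $v^{\psi}|_Z$. Since $v^{\psi}$ is tangent to orbits, this graph meets $T_H^*N$ exactly in $\Crit(\psi)$.

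\begin{definition}
If $\psi$ is taming, then $\indx_H(a, \psi) \in \hat R(H)$ is Atiyah's index of the restriction of $p_{\psi}^*a$ to $T^*_HN$.
\end{definition}

If $Z = N$, $a = [\cS]$ and $\psi$ is smooth, then this equals Braverman's index $\indx_H(\cS, \psi)$ of the deformed Dirac operator $D - ic(v^{\psi})$, with $\psi$ suitably rescaled. This is Theorem 5.5 in \cite{Braverman02}.

We use three properties of Atiyah's index. See Theorems 4.3 and 4.1 and Proposition 6.2 in \cite{Atiyah74}, and \cite{PV} for noncompact manifolds.
\begin{enumerate}
\item[(A1)] It is preserved by the direct image $\iota_!$ along a closed embedding $\iota$. For the embedding $N \subset N \times W$, with $W$ an orthogonal representation, $\iota_!$ is the product with the symbol $ic(\eta - iX)$ on $\Bw (W \otimes \C)$, where $(X, \eta) \in T^*W$.
\item[(A2)] If $H<K$, then $T_K^*(K\times_H N) = K \times_H T_H^*N$. The index of a class on this space is $\Ind_H^K$ of the index of its restriction to $T_H^*N$.
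\item[(A3)] Let $V$ be a unitary representation of $H$. Let $\U(1)$ act on $V$ by $u \cdot v = u^{-1}v$, and let $r$ be the generator of its Lie algebra for which $v^r(v) = iv$. Then $\indx_{H \times \U(1)}([\Bw TV], r) = \C[V]$.
\end{enumerate}
As a check on signs: in (A3), the $L^2$-kernel of $D - ic(v^r)$ is spanned by the functions $p(v)e^{-\|v\|^2/2}$ in degree zero, with $p \in \C[V]$.

\begin{lemma}\label{lem properties}
\begin{enumerate}
\item[(a)] The index depends only on $Z$, $a$ and $\psi$. It commutes with closed inclusions into spaces on which $\psi$ is taming, and with restriction to invariant open neighbourhoods of $\Crit(\psi)$.
\item[(b)] It is constant along a homotopy $\psi_t$ for which $\bigcup_t \Crit(\psi_t)$ is compact.
\item[(c)] If $a \in K_0^{H \times \U(1)}(Z)$, and $\psi\colon Z \to \kh$ is taming and $\U(1)$-invariant, then $\indx_H(a, \psi) = \indx_{H\times \U(1)}(a, \psi)|_H$.
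\end{enumerate}
\end{lemma}
\begin{proof}
A homotopy as in (b) gives a homotopy of compactly supported classes. The same is true for a linear path of metrics, or of extensions of $\psi$.

Let $\iota\colon N \to N'$ be a closed embedding. Extend $\psi$ constantly along the fibres of a tubular neighbourhood. Then $p_{\psi}^* \iota_! a$ and $\iota_! p_{\psi}^* a$ differ by the vertical component of $v^{\psi}$. This component vanishes on $N$, so it can be scaled to zero without changing supports. By (A1), we may therefore replace $N$ by any representation containing it.

Let $\iota_1\colon Z \to V_1$ and $\iota_2\colon Z \to V_2$ be closed embeddings into representations. Extend $\iota_2 \iota_1^{-1}$ to a continuous equivariant map $g\colon V_1 \to V_2$. The isotopy $(v_1, v_2) \mapsto (v_1, v_2 + tg(v_1))$ carries $(\iota_1, 0)$ to $(\iota_1, \iota_2)$. Transporting $a$ and $\psi$ along it gives a homotopy of compactly supported classes on $T_H^*(V_1 \oplus V_2)$. By symmetry, $\iota_1$ and $\iota_2$ give the same index. The rest of (a) follows from the definition and excision.

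In (c), $p_{\psi}^*a$ has compact support on $T_H^*N$. So it is represented by an $H \times \U(1)$-invariant operator that is transversally elliptic for $H$. Its kernel and cokernel compute both indices.
\end{proof}

\subsection{Orbit closures}\label{sec closures}

Let $f$ and $L$ be as in Subsection \ref{sec ind reps}. Let $Z_L \subset \cN_L$ be closed and $L$-invariant, and set
\[
Z := G\cdot (f + Z_L).
\]
The Jordan decomposition is continuous on the set of $x \in \kg$ with a given central component and a given characteristic polynomial of $\ad x$. Since $G\cdot f$ is closed, it follows that $Z$ is closed and homeomorphic to $G \times_L Z_L$. Every orbit closure is of this form.

\begin{lemma}\label{lem taming}
We have $\Crit(\Phi|_Z) = K\cdot f$. In particular, $\Phi$ is taming on $Z$.
\end{lemma}
\begin{proof}
A point $x$ is critical if and only if $[x_{\kk}, x_{\ks}] = 0$. Such a point is semisimple. If it lies in $Z$, then $x = k\exp(X)\cdot f$ with $k \in K$ and $X \in \ks$. The derivative of $t \mapsto \|\exp(tX)\cdot f\|^2$ is $2\langle X, [y, \theta y]\rangle$, where $y = \exp(tX)\cdot f$. So it vanishes at $t=0$ and $t=1$. As $\ad X$ is symmetric, this function is strictly convex unless $[X,f] = 0$. Hence $x \in K\cdot f$.
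\end{proof}

Set $W := \ks \cap \kl^{\perp}$. By Mostow's decomposition of $G/L$ \cite{Mostow}, the map
\begin{equation}\label{eq Mostow}
K\times_{K_L}(W \times Z_L) \to Z, \qquad [k, X, n] \mapsto k\exp(X)\cdot(f+n)
\end{equation}
is a homeomorphism. We view $Z_L$ as a subset of $V := (\ks\cap \kl)^{\C}$ via $\kappa_L$. Then $Z$ is a closed subset of
\[
E := K\times_{K_L}(W \times V).
\]

The operator $\theta \circ \ad f$ on $\kl^{\perp}$ is skew-symmetric and invertible. Its orthogonal part
\[
J_f := (\theta \circ \ad f)\, |\theta \circ \ad f|^{-1}
\]
is a $K_L$-invariant complex structure, compatible with the Kirillov--Kostant form. The bundle $TE$ is associated to the representation $\kl^{\perp} \oplus V$ of $K_L$, so $J_f \oplus i$ defines an almost complex structure $J$ on $E$.

By \eqref{eq Thom}, a class $a \in K_0^{K_L}(Z_L)$ equals $b\cdot [\Bw TV]$ for a unique $b \in K^0_{K_L}(V, V\setminus Z_L)$. The class $b \otimes \det \ku_{\ks}$ induces a class $b^E \in K^0_K(E, E \setminus Z)$, and we set
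\[
\ind_f a := b^E \cdot [\Bw_J TE] \quad \in K_0^K(Z).
\]

\subsection{The main results}\label{sec results}

For a closed subgroup $H<K$, let $\Phi_H$ be the orthogonal projection from $\kg$ onto $\kh$.

\begin{theorem}\label{thm main}
Let $\pi$ be a representation of $G$.
\begin{enumerate}
\item[(a)] There is a unique $[\pi] \in K_0^K(\WF(\pi))$ with $\pi|_K = \indx_K([\pi], \Phi)$.
\item[(b)] If the orbit $\cO$ is open in $\WF(\pi)$, then $[\pi]|_{\cO} = [\Bw_J T\cO \otimes \cV_{\pi, \cO}]$.
\item[(c)] If $H<K$ is closed and $\WF(\pi) \cap \kh^{\perp} = \{0\}$, then $\pi|_H$ has finite multiplicities, and $\pi|_H = \indx_H([\pi], \Phi_H)$.
\end{enumerate}
\end{theorem}

Let $\cR \subset \hat R(K)$ be the subgroup generated by the restrictions of all representations of $G$.

\begin{theorem}\label{thm converse}
The map $\indx_K(\,\cdot\,, \Phi)$ is an isomorphism from $K_0^K(\cN)$ onto $\cR$. For a closed $G$-invariant set $Z \subset \cN$, it is injective on $K_0^K(Z)$, and the image of that group contains $\pi|_K$ if and only if $\WF(\pi) \subset Z$.
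\end{theorem}

The classes $[\pi]$ can be replaced by Dirac operators on smooth manifolds.

\begin{corollary}\label{cor smooth}
For every representation $\pi$, there are a complex $K$-manifold $\tilde Z$, a graded equivariant vector bundle $\cE \to \tilde Z$, and a proper equivariant surjection $q\colon \tilde Z \to \WF(\pi)$ that is a diffeomorphism over each open orbit, such that
\[
\pi|_K = \indx_K([\Bw T\tilde Z \otimes \cE], \Phi \circ q).
\]
\end{corollary}

The components of $\tilde Z$ are vector bundles over flag manifolds of $K$, and their dimensions may differ. The continuous map $\Phi\circ q$ is homotopic to a smooth taming map, so the right hand side is an index in Braverman's sense.

\begin{theorem}\label{thm induction}
In the setting of Subsection \ref{sec closures}, let $\pi_L$ be a representation of $L$ with $\WF(\pi_L) \subset Z_L$. Then
\[
I_f(\pi_L)|_K = \indx_K(\ind_f[\pi_L], \Phi).
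\]
\end{theorem}

For $Z_L = \{0\}$, this is a statement about Dirac operators on closed orbits.

\begin{corollary}\label{cor closed}
Let $\cO = G\cdot f \cong K\times_{K_L} W$ be any closed orbit, and let $\sigma$ be a finite-dimensional representation of $L$. Let $\cE_{\sigma} \to \cO$ be the $K$-equivariant bundle associated to $\sigma \otimes \det \ku_{\ks}$. Then
\[
I_f(\sigma)|_K = \indx_K(\Bw_J T\cO \otimes \cE_{\sigma}, \Phi).
\]
\end{corollary}

This covers, for example, all Zuckerman modules $A_{\mathfrak{q}}(\lambda)$ in the weakly fair range and all degenerate principal series.

\begin{remark}
Suppose that $f$ is regular. Up to homotopy, the almost complex structure in \cite{HSY1} is obtained from $J$ by changing its sign on $W \cap \km$. This multiplies the Clifford module by $(-1)^{\dim \ku_{\ks}} \det \ku_{\ks}$. So Corollary \ref{cor closed} gives the main theorem of \cite{HSY1}, including its sign.
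\end{remark}

Now let $\cO = G\cdot(f+n)$, and let $Y = \kappa_L(L\cdot n)$. Suppose that the boundary of $Y$ has complex codimension at least two in $\overline Y$. For an algebraic equivariant vector bundle $\cV \to Y$, the module $\Gamma(Y, \cV)$ is then finitely generated. So it defines a class $\gamma(\Gamma(Y, \cV)) \in K_0^{K_L}(\overline{L\cdot n})$, as in Subsection \ref{sec modules} below. The class
\[
[\overline{\cO}, \cV] := \ind_f \gamma(\Gamma(Y, \cV)) \quad \in K_0^K(\overline{\cO})
\]
involves no representation theory.

Davis and Mason-Brown call an irreducible representation \emph{small-boundary unipotent} if it is annihilated by the unipotent ideal of a nilpotent orbit, and its associated variety is the closure of such an orbit $Y$. For such a representation $\pi_L$, they prove that $\gr \pi_L \cong \Gamma(Y, \cV)$ for the Hodge filtration and an irreducible bundle $\cV$ (see Section 1 of \cite{DMB}, also for their class of groups). This property is preserved by twisting with a character. We will see that $[\pi_L] = \gamma(\gr \pi_L)$, so Theorem \ref{thm induction} has the following consequence.

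\begin{corollary}\label{cor unip}
If $\pi_L$ is a small-boundary unipotent representation twisted by a character, with orbit $Y$ and bundle $\cV$, then
\[
I_f(\pi_L)|_K = \indx_K([\overline{\cO}, \cV], \Phi).
\]
\end{corollary}

\subsection{Examples}\label{sec examples}

\subsubsection{The group $\SL(2,\R)$}

Let $\C_l$ be the character of $K = \SO(2)$ of weight $l$. The cone $\cN$ consists of $\{0\}$ and two half cones $\cO_{\pm}$. The map $\kappa$ identifies $\overline{\cO_{\pm}}$ with the line $\C_{\mp 2}$. The class $a_l^{\pm} := [\Bw T\C_{\mp 2} \otimes \C_l]$ has index $\bigoplus_{j \geq 0} \C_{l \pm 2j}$. For the discrete series and its limits $D_n^{\pm}$, and the spherical and nonspherical principal series $P^{\pm}$, we find that
\[
[D_n^{\pm}] = a^{\pm}_{\pm(n+1)}, \qquad [P^+] = a_0^+ + a_{-2}^-, \qquad [P^-] = a_1^+ + a_{-1}^-.
\]
Finite-dimensional representations give classes on $\{0\}$. For the double cover of $G$, the two halves of an oscillator representation give $a^+_{1/2}$ and $a^+_{3/2}$.

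\subsubsection{The closure is needed}

An orbit that is not closed has no semisimple elements. So $\Phi$ has no critical points on it, and every class on it has index zero. Other taming maps do not help. For $\SL(2,\R)$, we have $\cO_+ \cong K\times_{\{\pm I\}} \R$. By (A2), the multiplicity of $\C_l$ in any index on $\cO_+$ depends only on the parity of $l$. Hence $D_0^+|_K$ is not an index on its orbit $\cO_+$.

\subsubsection{Orbit data do not always determine the class}

For $G = \SL(3,\R)$, consider the spherical and a nonspherical principal series representation, with continuous parameter zero. They are irreducible and tempered, and have the same infinitesimal character. Both have wave front set $\cN$, which is the closure of one orbit $\cO$. The group $K^{\C}$ acts freely on $\kappa(\cO)$, so equivariant bundles on $\cO$ are classified by their ranks. The two isotropy bundles have the same rank by \cite{SV00}, because the two characters agree near the identity. But only the first representation contains the trivial $K$-type.

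\section{Nahm's equations}\label{sec Nahm}

In this section, we prove Proposition \ref{prop KS}, and the following fact. We let $\U(1)$ act on $\ks^{\C}$ as in (A3), and on $\cN$ via $\kappa$.

\begin{proposition}\label{prop no crit}
The map $\Phi|_{\cN}$ is $\U(1)$-invariant. Let $H<K$ be closed, $x \in \cN \setminus \{0\}$ and $t \in [0,1]$. If $t<1$ or $\Phi_H(x) \neq 0$, then $x$ is not a critical point of $t\Phi_H + (1-t)r$.
\end{proposition}

The case $H = K$ always applies, since a nilpotent element of $\ks$ is zero.

\subsection{The Kronheimer--Vergne theorem}

For $T = (x_0, x_1, x_2) \in \kk \times \ks \times \ks$, consider the equations
\begin{equation}\label{eq Nahm}
\dot x_0 = [x_1, x_2], \qquad \dot x_1 = [x_0, x_2], \qquad \dot x_2 = [x_1, x_0].
\end{equation}
They are Nahm's equations for $(x_0, ix_1, ix_2)$, and they describe the gradient flow of $\varphi(T) := (x_0, [x_1, x_2])$. For $x := x_0 + x_1$ and $z := x_1 + ix_2$, they imply that
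\begin{equation}\label{eq Lax}
\dot x = [x, x_2], \qquad \dot z = -i[x_0, z].
\end{equation}
Let $\cT$ be the set of initial values $T(0)$ of solutions on $[0, \infty)$ for which $\lim_{s\to \infty} sT(s)$ exists.

\begin{theorem}[Kronheimer, Vergne]\label{thm KV}
The maps $T \mapsto x$ and $T \mapsto z$ are bijections from $\cT$ onto $\cN$ and $\cN_{\theta}$, respectively. The resulting bijection $\kappa\colon \cN \to \cN_{\theta}$ maps each $G$-orbit diffeomorphically onto a $K^{\C}$-orbit.
\end{theorem}

Kronheimer \cite{Kronheimer} proved the corresponding statement for complex orbits, and Vergne \cite{Vergne95} deduced this one by taking fixed points of an involution. See also \cite{SV99, Brylinski1}. The maps involved depend only on $(\kg, \theta)$ and are $K$-equivariant, so the theorem applies to all our groups.

\subsection{A uniform estimate}

\begin{lemma}\label{lem decay}
There is a constant $C>0$ such that every solution starting in $\cT$ satisfies, for all $s>0$,
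\[
\|x_0(s)\| = \|x_1(s)\| = \|x_2(s)\|, \qquad \|T(s)\| \leq \min\{\|T(0)\|, C/s\}.
\]
\end{lemma}
\begin{proof}
Each function $\|x_j\|^2$ has derivative $2\varphi(T)$ and tends to zero. So these three functions equal a single function $y$. We may assume that $T \neq 0$, so that $y>0$.

By \eqref{eq Lax}, $z(s)$ moves in one $K^{\C}$-orbit. It tends to zero, so it is nilpotent. A nonzero nilpotent element cannot have commuting real and imaginary parts. By compactness of the unit sphere in $\cN_{\theta}$, there is a constant $c_1>0$, independent of the solution, such that
\[
\ddot y = 2\|\dot T\|^2 \geq 2\|[x_1, x_2]\|^2 \geq c_1y^2.
\]
Thus $y$ is convex and tends to zero, so $\dot y \leq 0$ and $\dot y \to 0$. It follows that $\dot y^2 - \frac{2}{3}c_1y^3$ is nonincreasing with limit zero, hence nonnegative. So $\frac{d}{ds}y^{-1/2} \geq (c_1/6)^{1/2}$, which gives the estimate.
\end{proof}

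\begin{proof}[Proof of Proposition \ref{prop KS}]
We first show that $\cT$ is closed. By continuous dependence on initial values, the solution starting at a point of $\overline{\cT}$ satisfies the estimate of Lemma \ref{lem decay} for as long as it exists. So it exists on $[0,\infty)$, and $sT(s)$ is bounded. As a function of $\log s$, the curve $sT(s)$ is a gradient trajectory of the polynomial $\frac12\|T\|^2 + \varphi(T)$. By \L ojasiewicz's theorem, a bounded gradient trajectory of a polynomial converges. So $\cT$ is closed.

On $\cT$, we have $\|x\|^2 = \|z\|^2 = \frac23\|T\|^2$. Hence both bijections in Theorem \ref{thm KV} are continuous and proper, so they are homeomorphisms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop no crit}]
Rotating the pair $(x_1, x_2)$ preserves \eqref{eq Nahm}. So $\U(1)$ acts on $\cT$ without changing $x_0 = \Phi(x)$.

Suppose that $B + \tau r$ fixes $x$, where $B \in \kk$ and $\tau \in \R$. Then it fixes the corresponding point of $\cT$, and hence the whole solution. So $[B, z(s)] = i\tau z(s)$, and in particular $[B, x_1] = -\tau x_2$ for all $s$. Therefore,
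\[
\frac{d}{ds}(B, x_0) = \langle B, [x_1, x_2]\rangle = \langle [B, x_1], x_2\rangle = \tau\|x_2\|^2.
\]
Integrating gives
\[
(B, \Phi(x)) + \tau\int_0^{\infty} \|x_2(s)\|^2\, ds = 0.
\]
The integral is positive, since $x \neq 0$. For $B = t\Phi_H(x)$ and $\tau = 1-t$, the first term is $t\|\Phi_H(x)\|^2$. So $t=1$ and $\Phi_H(x) = 0$.
\end{proof}

\section{The index on the nilpotent cone}\label{sec cone}

From now on, we identify $\cN$ with $\cN_{\theta}$ via $\kappa$. By Lemma \ref{lem properties}(a), this does not affect indices. Let $Z \subset \cN$ be closed and $G$-invariant, and let $\cG(Z)$ be the Grothendieck group of modules supported in $Z$. Our goal is the following result.

\begin{proposition}\label{prop iso}
There is a natural isomorphism $\gamma\colon \cG(Z) \to K_0^K(Z)$, and
\[
\indx_K(\gamma(\cF), \Phi) = \cF|_K
\]
for all modules $\cF$ supported in $Z$. The index is injective on $K_0^K(Z)$.
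\end{proposition}

\subsection{The class of a module}\label{sec modules}

In this subsection, $V$ is a unitary representation of a compact Lie group $H$, and $Z \subset V$ is an invariant closed subvariety. Let $\cF$ be a finitely generated equivariant $\C[V]$-module supported in $Z$. It has a finite resolution by equivariant vector bundles on $V$. This complex of bundles is exact outside $Z$, so it defines a class in $K_H^0(V, V\setminus Z)$. Let $\gamma(\cF) \in K_0^H(Z)$ be its product with $[\Bw TV]$.

This is the standard comparison map from algebraic to topological $K$-homology; see \cite{BFM} and Section 5.5 of \cite{CG}. It is additive in exact sequences, and commutes with closed inclusions and with restriction to open subsets. On a smooth subvariety $Y$, it sends a vector bundle $\cV$ to $[\Bw TY \otimes \cV]$.

\begin{lemma}\label{lem linear}
Suppose that $\cF$ is graded and $Z$ is a cone. Let $\psi\colon Z \to \kh$ be equivariant and $\U(1)$-invariant. If $t\psi + (1-t)r$ has no nonzero critical points for any $t \in [0,1]$, then $\cF|_H$ has finite multiplicities, and
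\[
\indx_H(\gamma(\cF), \psi) = \cF|_H.
\]
\end{lemma}
\begin{proof}
Choose a graded free resolution with terms $\C[V]\otimes E_j$. Then $\gamma(\cF)$ is $H \times \U(1)$-equivariant. By Lemma \ref{lem properties}(b) and (c), the left hand side is the restriction to $H$ of $\indx_{H\times \U(1)}(\gamma(\cF), r)$. Since $r$ is taming on all of $V$, we may compute this index in $K_0^{H \times \U(1)}(V)$. There, $\gamma(\cF) = \sum_j (-1)^j E_j \cdot [\Bw TV]$. By (A3), the index is $\sum_j (-1)^j E_j \otimes \C[V] = \cF$.
\end{proof}

\subsection{Generators}

We use the resolutions of orbit closures that also appear in \cite{AV21}. Let $Y = K^{\C}\cdot e$ be an orbit in $\cN_{\theta}$. We may choose $e$ so that it lies in an $\mathfrak{sl}_2$-triple whose semisimple element $h$ is in $i\kk$. Let $\kk_j \subset \kk^{\C}$ and $\ks_j \subset \ks^{\C}$ be the $j$-eigenspaces of $\ad h$. Let $Q<K^{\C}$ be the parabolic subgroup defined by $h$, with Lie algebra $\kk_{\geq 0}$, and let $K_h<K$ be the stabiliser of $h$. Then
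\[
q_Y\colon \tilde Y := K^{\C}\times_Q \ks_{\geq 2} = K\times_{K_h}\ks_{\geq 2} \to \overline Y
\]
is proper, and an isomorphism over $Y$.

An element $\sigma \in R(K_h)$ defines a graded bundle $\cE_{\sigma} \to \tilde Y$. Set
\[
\cF_{Y, \sigma} := \sum_j (-1)^j H^j(\tilde Y, \cE_{\sigma}) \quad \in \cG(\overline Y).
\]
This is a difference of graded modules. The Dolbeault complex on $K^{\C}/Q = K/K_h$ shows that
\begin{equation}\label{eq Euler}
\cF_{Y, \sigma}|_K = \Ind_{K_h}^K\bigl(\Bw \kk_{<0} \otimes \Sym(\ks_{\leq -2}) \otimes \sigma\bigr).
\end{equation}

\begin{lemma}\label{lem generators}
Every element of $\cG(Z)$ has the form $\sum_{Y \subset Z} \cF_{Y, \sigma_Y}$. The map $\gamma\colon \cG(Z) \to K_0^K(Z)$ is surjective. For every locally closed union of orbits $Z' \subset \cN$, we have $K_1^K(Z') = 0$.
\end{lemma}
\begin{proof}
We use induction on the number of orbits. Let $Y$ be open in $Z$. By the Thom isomorphism, the equivariant algebraic $K$-group of $\tilde Y$ is $R(Q) = R(K_h)$. It surjects onto that of the open subset $Y$. So any element of $\cG(Z)$ agrees on $Y$ with some $\cF_{Y, \sigma}$. By the localisation sequence, the difference comes from $\cG(Z\setminus Y)$.

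The stabiliser of a point of $Y$ is the semidirect product of a unipotent group and the complexification of a compact group $R$. After conjugating, we may assume that $R<K$. Then $Y$ is $K$-equivariantly homotopy equivalent to $K/R$. By \eqref{eq Thom}, $K_1^K(Y) = 0$, and $K_0^K(Y)$ is the representation ring of $R$. Every representation of $R$ extends to the stabiliser, so $K_0^K(Y)$ is generated by algebraic bundles. The last two claims now follow from \eqref{eq exact}.
\end{proof}

\subsection{Injectivity}

\begin{lemma}\label{lem gldim}
Every finite subset of $\hat K$ is contained in a finite-dimensional representation $U$ of $K$ for which $\Lambda := (\cA \otimes \End U)^K$ has finite global dimension.
\end{lemma}
\begin{proof}
Let $K_0$ be the identity component of $K$. Fix a maximal torus and positive roots for $K_0$, with half sum $\rho$. Let $\beta_j$ be the weights of $\ks^{\C}$, and set $\Sigma := \{\sum_j a_j\beta_j : -1<a_j\leq 0\}$. Let $\Delta$ be a compact, convex, Weyl group invariant set of real weights. Let $U_0$ be the sum of the irreducible representations of $K_0$ with highest weights in $-\rho + \Sigma + \Delta$. Theorem 1.5.1 in \cite{SVdB} states that $\Lambda' := (\cA \otimes \End U_0)^{K_0}$ has finite global dimension.

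Take $\Delta$ to be a large ball for a $K$-invariant inner product. Then $U_0$ is isomorphic to all its $K$-conjugates, and $U := \Ind_{K_0}^K U_0$ contains the given set. The algebra $\Lambda$ is a crossed product of $\Lambda'$ by the finite group $K/K_0$. So it has the same global dimension, by Theorem 7.5.6 in \cite{MR}.
\end{proof}

\begin{lemma}\label{lem injective}
If $\cF$ and $\cF'$ are modules supported in $\cN_{\theta}$, and $\cF|_K = \cF'|_K$, then they have the same class in $\cG(\cN_{\theta})$.
\end{lemma}
\begin{proof}
Let $\mathfrak{a} \subset \cA^K$ be the ideal of invariants without constant term. A module is supported in $\cN_{\theta}$ if and only if it is annihilated by some power $\mathfrak{a}^k$. It then has finite $K$-multiplicities.

Choose finite resolutions of $\cF$ and $\cF'$ by direct summands of modules $\cA \otimes E_j$. Choose $U$ as in Lemma \ref{lem gldim}, containing all $K$-types of all $E_j$. Set $\Pi := \cA \otimes U$, so that $\Lambda = \End(\Pi)$. Consider the exact functor
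\[
F := \Hom_{\cA, K}(\Pi, \,\cdot\,) = \Hom_K(U, \,\cdot\,).
\]
Then $F(\cF)$ and $F(\cF')$ are finite-dimensional right modules over $\Lambda/\mathfrak{a}^k\Lambda$, for some $k$. This is a finite-dimensional graded algebra, so its part of positive degree is nilpotent. Its simple modules are therefore those of its degree zero part $\End_K(U)$. Hence the composition factors of $F(\cF)$ are determined by the multiplicities in $\cF$ of the $K$-types of $U$. So $F(\cF)$ and $F(\cF')$ have the same composition factors.

For a finite-dimensional right $\Lambda$-module $\mathcal{M}$ annihilated by a power of $\mathfrak{a}$, set
\[
\chi(\mathcal{M}) := \sum_j (-1)^j \Tor_j^{\Lambda}(\mathcal{M}, \Pi) \quad \in \cG(\cN_{\theta}).
\]
The sum is finite by Lemma \ref{lem gldim}, and each term is annihilated by a power of $\mathfrak{a}$. Since $\chi$ is additive, $\chi(F(\cF)) = \chi(F(\cF'))$. The functor $F$ takes the chosen resolution of $\cF$ to a projective resolution of $F(\cF)$, and tensoring with $\Pi$ returns the original resolution. So $\chi(F(\cF)) = \cF$, and likewise for $\cF'$.
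\end{proof}

\begin{proof}[Proof of Proposition \ref{prop iso}]
The index formula holds for graded modules by Lemma \ref{lem linear} and Proposition \ref{prop no crit}. These generate $\cG(Z)$ by Lemma \ref{lem generators}, so it holds for all modules.

For $Z = \cN$, the map $\gamma$ is surjective, and its composition with the index is injective by Lemma \ref{lem injective}. So $\gamma$ is bijective and the index is injective. For general $Z$, the map $K_0^K(Z) \to K_0^K(\cN)$ is injective by \eqref{eq exact}, as $K_1^K(\cN \setminus Z) = 0$. So the index is injective on $K_0^K(Z)$.

It remains to see that $\gamma$ is injective on $\cG(Z)$. Let $a \neq 0$ be in its kernel, and let $Z' \subset Z$ be a minimal closed invariant set such that $a$ comes from some $a' \in \cG(Z')$. Let $Y$ be an open orbit in $Z'$. Then $a'|_Y \neq 0$ by minimality. On $Y$, the map $\gamma$ is the identity map of the representation ring of $R$, so $\gamma(a') \neq 0$. This contradicts injectivity of the index on $K_0^K(Z')$.
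\end{proof}

\subsection{Proofs of Theorems \ref{thm main} and \ref{thm converse}}

\begin{proof}[Proof of Theorem \ref{thm main}]
Set $[\pi] := \gamma(\gr \pi)$. Part (a) follows from Proposition \ref{prop iso}. Part (b) follows from the definition of $\cV_{\pi, \cO}$ and the properties of $\gamma$. Part (c) follows from Proposition \ref{prop no crit} and Lemma \ref{lem linear}.
\end{proof}

\begin{lemma}\label{lem RK}
We have $R(K) \subset \cR$.
\end{lemma}
\begin{proof}
The group $\cR$ is generated by the elements $I_f(\sigma)|_K$, with $f$ regular and $\sigma$ a finite-dimensional representation of the Cartan subgroup $L = K_L \times \exp(\kl \cap \ks)$. Let $\delta \in \hat K$, and extend $\delta|_{K_L}$ trivially to $L$. By \eqref{eq Blattner},
\[
\delta \otimes I_f(\sigma)|_K = I_f(\delta|_{K_L} \otimes \sigma)|_K.
\]
So $\cR$ is an $R(K)$-module. It contains the trivial representation.
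\end{proof}

\begin{proof}[Proof of Theorem \ref{thm converse}]
Injectivity is part of Proposition \ref{prop iso}, and the image of $K_0^K(\cN)$ contains $\cR$ by Theorem \ref{thm main}. For the opposite inclusion, it is enough to show that \eqref{eq Euler} lies in $\cR$. Take $f = -ih$. Then $K_L = K_h$, $\ku_{\kk} = \kk_{<0}$ and $\ku_{\ks} = \ks_{<0}$. Also, $\Sym(\ks_{\leq -2}) = \Sym(\ku_{\ks}) \otimes \Bw \ks_{-1}$. By Lemma \ref{lem RK} applied to $L$, there is a virtual representation $\pi_L$ with
\[
\pi_L|_{K_L} = \sigma \otimes \Bw \ks_{-1} \otimes (\det \ku_{\ks})^{-1}.
\]
By \eqref{eq Blattner}, the element \eqref{eq Euler} equals $I_f(\pi_L)|_K$.

If $\WF(\pi) \subset Z$, then $\pi|_K$ is an index on $Z$ by Theorem \ref{thm main}. Conversely, suppose that $\pi|_K$ is the index of $a \in K_0^K(Z)$. By injectivity, $a = [\pi]$ on $Z \cup \WF(\pi)$. If $\WF(\pi) \not\subset Z$, then some orbit $\cO$ that is open in $\WF(\pi)$ is disjoint from $Z$. This orbit is open in the union, and $a|_{\cO} = 0$. But $[\pi]|_{\cO} \neq 0$, because $\cV_{\pi, \cO}$ has positive rank.
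\end{proof}

\begin{proof}[Proof of Corollary \ref{cor smooth}]
Write $\gr \pi = \sum_{Y} \cF_{Y, \sigma_Y}$, with $Y$ running over the orbits in $\AV(\pi)$. Let $(\tilde Z, \cE, q)$ be the disjoint union of the triples $(\tilde Y, \cE_{\sigma_Y}, \kappa^{-1} \circ q_Y)$.

Let $\U(1)$ act on the fibres of $\tilde Y$ as in (A3). By Proposition \ref{prop no crit}, all critical points of $t\Phi\circ q + (1-t)r$ lie in the compact zero section. By Lemma \ref{lem properties}, the index on $\tilde Y$ is therefore the restriction to $K$ of the $K\times \U(1)$-index for the map $r$. By (A2) and (A3), this is the right hand side of \eqref{eq Euler}, with $\sigma = \sigma_Y$. Summing over $Y$ gives $\pi|_K$.
\end{proof}

\section{Linearising the index near a closed orbit}\label{sec induction}

We use the notation of Subsection \ref{sec closures}. By \eqref{eq Blattner}, Theorem \ref{thm induction} is the case $\cF = \gr \pi_L$ of the following result.

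\begin{proposition}\label{prop induction}
If $\cF$ is a graded module for $L$, supported in $Z_L$, then
\[
\indx_K(\ind_f \gamma(\cF), \Phi) = \Ind_{K_L}^K\bigl(\Bw \ku_{\kk} \otimes \Sym(\ku_{\ks}) \otimes \det \ku_{\ks} \otimes \cF\bigr).
\]
\end{proposition}

\subsection{Linearising the taming map}

In terms of \eqref{eq Mostow}, define $\psi\colon Z \to \kk$ by
\[
\psi[k, X, n] := k\cdot(\xi + n_{\kk} + [X, \zeta]).
\]
Note that $\xi + n_{\kk} \in \kk_L$, while $[X, \zeta] \perp \kk_L$.

\begin{lemma}\label{lem linearise}
The map $\psi$ is taming, and gives the same indices as $\Phi$.
\end{lemma}
\begin{proof}
A critical point $[e,X,n]$ of $\psi$ satisfies $[X, \zeta] = 0$ and $[n_{\kk}, n] = 0$. The second equation makes $n$ semisimple, so $n=0$. Then $[\xi, X] = 0$, so $X = 0$. Thus $\Crit(\psi) = K\cdot f = \Crit(\Phi)$.

Write $\varepsilon := \|X\|(\|X\| + \|n\|)$. Expanding the exponential in \eqref{eq Mostow} shows that $\Phi - \psi = O(\varepsilon)$ at $[e,X,n]$, for small $X$ and $n$. Suppose that this point is critical for $\psi_t := \psi + t(\Phi - \psi)$, where $t \in [0,1]$. Then the value of $\psi_t$ lies in $\kk_L$, so $[X, \zeta] = O(\varepsilon)$. It also commutes with $X$, so $[\xi, X] = O(\varepsilon)$. Since $\ad f$ is injective on $W$, we get $\|X\| = O(\varepsilon)$. For small $X$ and $n$, this forces $X = 0$. Then $\psi_t = \psi$ at this point, so $n = 0$. Now apply Lemma \ref{lem properties}(a) and (b) in a neighbourhood of $K\cdot f$.
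\end{proof}

\subsection{Decomposing the symbol}

Write
\[
\km \cap \kl^{\perp} = U_0 \oplus W_0, \qquad \km^{\perp} = U_1 \oplus W_1,
\]
with $U_j \subset \kk$ and $W_j \subset \ks$. Then $W = W_0 \oplus W_1$. The operator $\theta \circ \ad f$ equals $\ad \xi$ on $U_0$, and $-\ad \xi$ on $W_0$. So, as complex representations of $K_L$,
\begin{equation}\label{eq U0 W0}
(U_0, J_f) \cong \ku_{\kk}, \qquad (W_0, J_f) \cong \ku_{\ks}^*.
\end{equation}

On $\km^{\perp}$, the operator $\theta \circ \ad(t\xi + \zeta)$ is invertible for all real $t$. So $J_f$ is homotopic there to the orthogonal part $J_{\zeta}$ of $\theta \circ \ad \zeta$, which is the complex structure used in \cite{HSY1}. It maps $W_1$ onto $U_1$, so $(\km^{\perp}, J_{\zeta}) = W_1 \otimes \C$. For $X \in W_1$, we have
\begin{equation}\label{eq J zeta}
[X, \zeta] = -J_{\zeta}|\ad \zeta|X.
\end{equation}

Define $\psi_0\colon W_0 \times Z_L \to \kk_L$ by $\psi_0(X_0, n) := \xi + n_{\kk}$.

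\begin{lemma}\label{lem decompose}
We have
\begin{multline*}
\indx_K(\ind_f\gamma(\cF), \psi) = \\
\Ind_{K_L}^K\Bigl(\Bw \ku_{\kk} \otimes \det \ku_{\ks} \otimes \indx_{K_L}\bigl(\gamma(\C[W_0] \otimes \cF), \psi_0\bigr)\Bigr).
\end{multline*}
\end{lemma}
\begin{proof}
Extend $\psi_0$ to an equivariant function of $v \in V$, and use the product metric on $E$. Let $b$ be the class of a resolution of $\cF$. By (A2), the left hand side is $\Ind_{K_L}^K$ of the index of a class on $T^*_{K_L}(W\times V)$. At the point with coordinates $(X, v; \eta_W, \eta_V)$, this class is the product of $b(v)\otimes \det \ku_{\ks}$ with $ic(w)$, where
\[
w = \bigl([X_1, \zeta],\ \eta_W + [\psi_0, X],\ \eta_V + \psi_0 \cdot v\bigr) \in (U_0 \oplus U_1) \oplus W \oplus V.
\]
Here $X = X_0 + X_1$ and $\eta_W = \eta_0 + \eta_1$ are the decompositions in $W_0 \oplus W_1$.

The equation $w=0$ forces $X_1 = 0$. So the term $[\psi_0, X_1]$ may be scaled to zero without changing the support. We may also replace $J_f$ by $J_{\zeta}$ on $\km^{\perp}$, and then deform $|\ad \zeta|$ to the identity in \eqref{eq J zeta}. The resulting class is the graded product of
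\begin{itemize}
\item the constant factor $\Bw U_0 \otimes \det \ku_{\ks}$;
\item the symbol $ic(\eta_1 - iX_1)$ on $\Bw (W_1 \otimes \C)$;
\item the class $p_{\psi_0}^*\bigl(b\cdot [\Bw T(W_0 \oplus V)]\bigr) = p_{\psi_0}^*\gamma(\C[W_0] \otimes \cF)$.
\end{itemize}
By (A1), the second factor does not affect the index. Now use \eqref{eq U0 W0}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop induction}]
We check that Lemma \ref{lem linear} applies to the representation $W_0 \oplus V$ of $K_L$, the module $\C[W_0]\otimes \cF$, and the map $\psi_0$. Let $(X_0, n)$ be a critical point of $t\psi_0 + (1-t)r$. Since $\xi$ acts trivially on $V$, Proposition \ref{prop no crit} for the group $L$ shows that $n=0$. The element $t\xi + (1-t)r$ acts on $W_0$ as the invertible operator $-J_f(t|\ad \xi| + 1 - t)$. So $X_0 = 0$. Therefore,
\[
\indx_{K_L}\bigl(\gamma(\C[W_0] \otimes \cF), \psi_0\bigr) = \C[W_0] \otimes \cF = \Sym(\ku_{\ks}) \otimes \cF.
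\]
Together with Lemmas \ref{lem linearise} and \ref{lem decompose}, this proves the proposition, and hence Theorem \ref{thm induction}.
\end{proof}

\end{document}
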